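\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{\bf Gauge--Protected PNGB's with Trans--Planckian Decay Constants: Quintessence and Axions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct four-dimensional $U(1)$ moose theories with a single light pseudo-Nambu-Goldstone boson whose decay constant $f$ is exponentially larger than the Planck mass. The link fields have unit charges and a common VEV $v$ far below the cutoff. No global symmetry is imposed, and every gauge invariant Planck-suppressed operator is admitted with an arbitrary coefficient of order unity. With $N$ links, and symmetry breaking postponed to any chosen dimension $D\geq 6$, we obtain $\ln(f/v)\sim N/D^2$. We prove that the classical potential is a single cosine, up to a small error in its value, slope and curvature. No moose with a single accidental $U(1)$ can improve the exponent by more than a factor of order $\ln^2N$. The construction removes the obstruction to slowly rolling quintessence found by Hill and Leibovich, and gives an axion whose quality does not deteriorate as its decay constant is raised.
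\end{abstract}

\newpage

\section{Introduction}

A scalar field that rolls slowly on cosmological time scales needs an extraordinarily flat potential. A pseudo-Nambu-Goldstone boson (PNGB), with potential $\Lambda^4\cos(\chi/f)$, is the standard candidate for both inflation \cite{freese} and quintessence \cite{frieman}. Two things are required of it. The height $\Lambda^4$ must be tiny, and $f$ must be at least of order the reduced Planck mass, $M_P=2.4\times10^{18}$ GeV. Quantum gravity threatens both, since it is expected to generate every operator that gauge symmetry allows. The same operators endanger the axion solution of the strong CP problem \cite{quality}.

Hill and Leibovich \cite{HL} showed how to keep $\Lambda$ small. They arranged $N$ gauged $U(1)$'s in a ring, joined by $N$ link fields. The first operator to break the shift symmetry is then the product of all the links. However, if the canonically normalized links have VEV $v/\sqrt2$, the decay constant is only $f=v/\sqrt N$. For quintessence they found that $f$ could not exceed about $4\times10^{17}$ GeV, which is too small for Hubble friction to hold the field at a generic point of its potential. They suggested that this obstruction might extend to all natural models of quintessence. The corresponding difficulty for inflation was noted in \cite{pseudo}.

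Later work has improved the protection and the field range, largely separately. Chains with non-unit charges \cite{BDP} and more general networks \cite{big} push the breaking to very high dimension, but give $f<v$. Latticized tori of higher dimension raise $f/v$ by a power of $N$ \cite{furuuchi}. They remain below $f=\sqrt N v$, and hence below $M_P$ once the gravitational cutoff is lowered to the species scale $M_P/\sqrt N$ \cite{dvali}. Alignment and clockwork models \cite{clock} make $f/v$ exponentially large, but start from global symmetries or from locality in a true extra dimension. The Higgsed gauge models of \cite{saraswat} also use a true extra dimension.

The closest four-dimensional work is that of Coy, Frigerio and Ibe \cite{CFI}, in which a clockwork symmetry is an accident of discrete gauge symmetries. There, however, low-lying breaking operators also occur at the end of the chain where the charges are largest, so that gravity induces harmonics of short period. (Their variant with gauged $U(1)$'s has the structure of \cite{BDP}.) Such harmonics are dangerous, because a term $\cos(w\chi/f)$ enters the curvature with weight $w^2$. Darm\'e and Nardi \cite{DN} enforce a clockwork Peccei--Quinn symmetry with non-abelian groups, and argue that the breaking operators vanish in the vacuum. Both papers concern the QCD axion. We know of no earlier four-dimensional model in which gauge symmetry alone makes the sum of all Planck-suppressed operators a small, smooth potential with a parametrically trans-Planckian period.

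In this paper we give such a model. It uses the same fields as \cite{HL}, and only the graph is changed. Let $M$ be the scale suppressing higher-dimension operators, and let $\epsilon=v/(\sqrt2M)$. For all integers $D\geq6$ and $n\geq0$ we construct a moose with
\beq\label{N}
N=(12D^2+18D)(n+1)-5D
\eeq
links and one light PNGB, and establish the following.

{\em (i)} The lowest operator breaking the shift symmetry has dimension $D$ and gives the fundamental harmonic. Every operator carrying a higher harmonic has dimension at least $2D$.

{\em (ii)} The decay constant satisfies
\beq\label{f}
\sqrt6\cdot3^n\;\leq\; f/v\;\leq\;3^{n+1}.
\eeq

{\em (iii)} Include all higher-dimension operators in the potential, with arbitrary complex coefficients of modulus at most one. After the heavy fields are eliminated, the classical potential is
\beq\label{main}
V(\chi)={\rm const}+M^4\epsilon^D\Big[2|\kappa|\cos(\chi/f+\theta_P)+E(\chi/f)\Big],
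\eeq
where $\kappa=|\kappa|e^{i\theta_P}$ is the coefficient of the lowest operator. The remainder obeys
\beq\label{Delta}
|E|,\ |E'|,\ |E''|\leq C\Delta,\qquad
\Delta\equiv N^8\epsilon^2+N9^n(70\epsilon)^D,
\eeq
whenever $\Delta$ is below a fixed constant. That constant and $C$ depend only on the quartic coupling. One can keep $\Delta$ small while $f/M_P$ grows exponentially with $n$, even for $M=M_P/\sqrt N$.

The idea is to surround a ring of $D$ links with a nested sequence of tubes, each wrapped three times around the one before. The Wilson line around the last tube then turns about $3^n$ times as fast as the one around the ring, and its kinetic energy makes $f$ large. The tubes are long enough that no short loop can detect this rapid winding.

Several ingredients are borrowed. The multiplication of windings is the clockwork idea \cite{clock}. The relation between light scalars and the topology of a moose with plaquettes was developed in \cite{topology}. Chains of covering maps are called telescopes in topology. Babenko, Balacheff and Bulteau \cite{BBB} used a telescope of M\"obius bands to obtain large torsion without short loops, and exponentially large cohomology generators occur in the three-manifolds of \cite{BD}. Our contribution is the gauge theory, the separation {\em (i)} between its harmonics, and the control {\em (iii)} of the full operator sum.

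Section 2 derives {\em (i)}--{\em (iii)}, applies them to quintessence, and shows that the number of links in eq.~(\ref{N}) is close to minimal. Section 3 treats the axion.

\section{The Wilson Line PNGB on a Telescope}

\subsection{The Gauge Lattice}

By a moose we mean a connected graph with a gauged $U(1)$ at each site and a complex scalar $\Phi_e$ on each of its $N$ oriented links. The scalar has charges $+1$ and $-1$ under the groups at its two ends, and reversing a link conjugates the field. The Lagrangian is
\beq
{\cal L}=-\frac14\sum_{\rm sites}F_{\mu\nu}F^{\mu\nu}+\sum_e|{\cal D}_\mu\Phi_e|^2-V_0-V_P ,
\eeq
with $V_0$ renormalizable and $V_P$ induced at the cutoff.

To a monomial $\cO$ in the links we assign two vectors. The entry $k_e$ counts all the factors $\Phi_e$ and $\Phi_e^*$, while $m_e$ is the number of $\Phi_e$ minus the number of $\Phi^*_e$. The dimension is $d=\sum_ek_e$. Gauge invariance says that $m$ is a {\em cycle}, i.e., an integer flow conserved at every site. By following the flow one can factor any invariant monomial into terms $|\Phi_e|^2$ and products of links around {\em loops}, by which we mean oriented closed paths that visit no site twice.

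Our graph consists of a {\em core} and $n+1$ {\em tubes} $T_0,\dots,T_n$. The core is a ring with sites $a\in\mathbb Z_D$. The tube $T_j$ is a stack of $D+1$ rings, with sites $(j,h,a)$, where $0\leq h\leq D$ and $a\in\mathbb Z_{6D}$. Every ring has the links $a\to a+1$. Successive rings are joined by a {\em layer} of {\em rungs}. For each $a\in\mathbb Z_{6D}$ these are
\begin{align}
(a\bmod D)_{\rm core}&\to(0,0,a), \label{r1}\\
(j,h,a)&\to(j,h+1,a), &&0\leq h<D, \label{r2}\\
(j,D,3a\mp1)&\to(j+1,0,a), &&0\leq j<n, \label{r3}
\end{align}
where both signs occur in the last line. The core and the rungs (\ref{r1}) contribute $7D$ links, each tube $12D^2+6D$, and each layer (\ref{r3}) $12D$. This gives eq.~(\ref{N}). Note that $N\geq510$ and $N>D^2$, and that at most eight links meet at any site.

Order the rungs of each layer cyclically by $a$, putting $3a-1$ before $3a+1$ in eq.~(\ref{r3}). Two consecutive rungs then lie on a loop of length four, which we call a {\em plaquette}. In the layers (\ref{r1}) and (\ref{r2}) these are the obvious squares. In the layers (\ref{r3}), with a prime marking sites of the upper ring, they are
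\beq\label{plaq}
[\,a',\,3a+1,\,3a,\,3a-1\,]\qquad{\rm and}\qquad[\,a',\,(a+1)',\,3a+2,\,3a+1\,].
\eeq
No link belongs to more than six plaquettes. If all plaquettes are oriented against the lower ring, the rungs cancel in their sum over a layer, leaving
\beq\label{layer}
\sum_{p\,\in\,{\rm layer}}p=(\mbox{upper ring})-q\,(\mbox{lower ring}),
\eeq
with $q=6,1,3$ for the three kinds of layer.

The plaquettes and the core form an integer basis of the cycles. To see this, take any cycle and add plaquettes so as to move all of its flow through a given layer onto one rung. The net flow through a layer is zero, since the layer cuts the graph in two, so this rung is empty as well. Doing this in every layer leaves a combination of rings, and eq.~(\ref{layer}) reduces each ring to a multiple of the core. Thus the plaquettes and the core generate all cycles. They are independent because their number equals the rank of the cycle lattice, $N-\#{\rm sites}+1$: there are as many plaquettes as rungs, and as many ring links as sites.

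Let $w(m)$ be the coefficient of the core in this basis. We call it the {\em winding} of the cycle, or of the monomial. It can be computed as $w(m)=x\cdot m$, where
\beq\label{x}
x_e=\begin{cases}
1/D&\mbox{on the core},\\
3^j/D&\mbox{on the ring links of }T_j,\\
\pm3^j/D&\mbox{on the rung }(j,D,3a\mp1)\to(j+1,0,a),\\
0&\mbox{on all other rungs}.
\end{cases}
\eeq
Indeed, $x$ sums to one around the core and to zero around each plaquette. For the two plaquettes (\ref{plaq}) the sums are $1-1-1+1$ and $3-1-1-1$, in units of $3^j/D$. The winding is therefore the charge under the global transformation
\beq\label{shift}
\Phi_e\to e^{i\alpha x_e}\Phi_e .
\eeq
We write $\cW$ for the product of links around the core. It has $d=D$ and $w=1$.

Now consider a loop of length $d$ with $w\neq0$. At least one of the following cases applies.

{\em (a)} The loop touches both end rings of some tube. It then crosses $D$ layers twice, so $d\geq2D$.

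{\em (b)} The loop lies in a single tube $T_j$, or in $T_j\cup T_{j+1}$. The reduction given above, applied to this subgraph, shows that $w$ is a multiple of the winding $6\cdot3^j$ of the lowest ring of $T_j$. Each link contributes at most $3^{j+1}/D$ to $|w|$. Hence again $d\geq2D$.

{\em (c)} The loop lies in the union of the core and $T_0$. If it uses $\nu$ rungs, eq.~(\ref{x}) gives
\beq\label{short}
d\geq|w|D+\nu .
\eeq

A winding loop with $d<2D$ is thus of type {\em (c)} and has $|w|=1$. It is either the core or has $\nu\geq2$. Factoring a general monomial into loops, we obtain the selection rule
\beq\label{select}
w\neq0\ \Rightarrow\ d\geq D,\qquad\qquad |w|\geq2\ \Rightarrow\ d\geq2D,
\eeq
and the only winding monomials with $d=D$ are $\cW$ and $\cW^*$. This is {\em (i)}. In particular, eq.~(\ref{shift}) is an accidental symmetry of every renormalizable gauge invariant Lagrangian.

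A cycle with $w=0$ is a sum of plaquettes, so a monomial with $w=0$ has even dimension. Consequently there are no invariants of dimension three or five.

\subsection{Spectrum and Decay Constant}

Put $u=v/\sqrt2$. Labelling the corners of each plaquette $1,2,3,4$, we take
\beq\label{V0}
V_0=\lambda\sum_e\big(|\Phi_e|^2-u^2\big)^2+\lambda\sum_p\big|\Phi_{12}\Phi_{23}-e^{i\alpha_p}\Phi_{14}\Phi_{43}\big|^2,
\eeq
with fixed $\lambda>0$. The phases $\alpha_p$ are arbitrary. Since the plaquettes are independent, we can absorb them into the fields. At the minimum all links have modulus $u$ and all plaquette phases vanish. The phases of the basis cycles label the gauge orbits, so the vacua form a single circle, with coordinate $\vartheta=\arg\cW$ of period $2\pi$.

Let $\bar x$ be the orthogonal projection of $x$ onto the real span of the cycles. Then $\mathbb R^N$ is the orthogonal sum of the gauge directions, the span of the plaquettes, and the line through $\bar x$. In unitary gauge,
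\beq\label{param}
\Phi_e=u\exp(\sigma_e+i\xi_e+i\vartheta\bar x_e),
\eeq
with $\xi$ in the span of the plaquettes. These fields do not mix with the vector bosons. All the vectors are massive except the diagonal one, under which the links are neutral. The kinetic term of $\vartheta$ is $u^2|\bar x|^2(\partial\vartheta)^2$, so that
\beq\label{fdef}
\chi=f\vartheta,\qquad f=v|\bar x|.
\eeq

For a lower bound on $f$, let $m$ be the sum of the $D+1$ rings of $T_n$. Then
\beq
|\bar x|\geq\frac{w(m)}{|m|}=\frac{6\cdot3^n(D+1)}{\sqrt{6D(D+1)}}\geq\sqrt6\cdot3^n .
\eeq
For an upper bound,
\beq
|\bar x|^2\leq|x|^2=\frac1D+\frac{6(D+1)}{D}\,\frac{9^{n+1}-1}{8}+\frac{12}{D}\,\frac{9^n-1}{8}\leq9^{n+1}.
\eeq
This proves {\em (ii)}.

We must also check that the exponential winding has not made some other scalar exponentially light. Given $\xi$, set $b_p=p\cdot\xi$ and $B=\sum_p|b_p|$. We construct a second solution $\theta$ of the equations $p\cdot\theta=b_p$, whose size we can control. If $\Theta$ denotes the sum of $\theta$ around a ring, eq.~(\ref{layer}) requires
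\beq\label{hol}
\Theta_{\rm upper}-q\,\Theta_{\rm lower}=\sum_{p\,\in\,{\rm layer}}b_p .
\eeq
Set $\Theta=0$ on the top ring and solve downward. Because $q\geq1$, both $|\Theta_{\rm upper}|$ and $q|\Theta_{\rm lower}|$ stay at most $B$. Spread each $\Theta$ evenly over its ring. In each layer set $\theta=0$ on one rung, and use the plaquettes in turn to fix the other rungs. The last plaquette equation holds by eq.~(\ref{hol}).

Each rung value is a partial sum of the terms in eq.~(\ref{hol}), so every $|\theta_e|\leq3B$. Hence $|\theta|\leq3\sqrt NB\leq3N|b|$. Since $\xi$ is the projection of $\theta$ onto the span of the plaquettes,
\beq\label{gap}
\sum_p(p\cdot\xi)^2\geq\frac{|\xi|^2}{9N^2}.
\eeq
Write $y=(\sigma,\xi)$ for the heavy fields. By eq.~(\ref{gap}), the quadratic part of $V_0/u^4$ is at least $\gamma|y|^2$, where
\beq\label{gamma}
\gamma=\lambda/(9N^2).
\eeq
Every scalar other than $\chi$ therefore has mass at least $\sqrt\lambda\,u/(3N)$.

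The simple form (\ref{V0}) is a convenience. All renormalizable terms respect eq.~(\ref{shift}), and the circle of minima is nondegenerate. A sufficiently small change in any of the renormalizable couplings will displace the circle but cannot lift it.

\subsection{Summing the Planck Scale Effects}

We now add every gauge invariant monomial,
\beq\label{VP}
V_P=\sum_{\cO:\ d>4}\kappa_\cO\frac{\cO}{M^{d-4}},\qquad \kappa_{\cO^*}=\kappa_\cO^*,\qquad|\kappa_\cO|\leq1,
\eeq
and write $\kappa=\kappa_\cW$. The selection rule does not suffice by itself, since the operators are numerous and their windings can be exponentially large. We first count them with a weight $t^d$, and then eliminate the heavy fields.

A loop of length $d$ has at most $2N$ choices for its first step and seven for each later one, so there are fewer than $N7^d$ such loops. Let $A$ be the sum of $t^d$ over the elementary factors, namely the $|\Phi_e|^2$ and the loops. For $t\leq1/100$,
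\beq\label{A}
A\leq Nt^2+N\sum_{d\geq4}(7t)^d\leq2Nt^2 .
\eeq
The sum of $t^d$ over all invariant monomials is at most $1/(1-A)$. Evaluating this at $t=1/(10\sqrt N)$ shows that there are at most $2(10\sqrt N)^d$ monomials of dimension $d$. From now on let $t\leq1/(8N)$. Since $d=5$ does not occur,
\beq\label{neutral}
\sum_{\cO:\ d>4}t^d\leq4\,(10\sqrt N\,t)^6 .
\eeq

Next we include the weight $w^2$, starting with single loops. The two orientations of the core give $2t^D$. A loop with $\nu\geq2$ rungs is fixed by its sequence of oriented rungs and by the direction it takes along the ring after each, so there are at most $(4N)^\nu$ of them. By eq.~(\ref{short}), those with $d<2D$ contribute at most $t^D\sum_{\nu\geq2}(4Nt)^\nu$. For the loops with $d\geq2D$ we use $|w|\leq3^nd/D$, which follows from eq.~(\ref{x}). They contribute at most $N9^n\sum_{d\geq2D}(d/D)^2(7t)^d$. Altogether,
\beq\label{Z1}
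Z\equiv\sum_{\rm loops}w^2t^d\leq t^D\Big[2+32N^2t^2+5N9^n(49t)^D\Big].
\eeq

In a general winding monomial, single out a loop factor whose winding $w_1$ is largest in modulus. If there are $r$ other factors, then $|w|\leq(r+1)|w_1|\leq2^r|w_1|$. The sum of $w^2t^d$ over all monomials is therefore at most $Z\sum_r(4A)^r\leq Z(1+9Nt^2)$. Subtracting the contribution of $\cW$ and $\cW^*$ gives
\beq\label{sum}
\sum_{\cO\neq\cW,\cW^*}w^2t^d\;\leq\;t^D\Big[40N^2t^2+6N9^n(49t)^D\Big].
\eeq
As $w$ is an integer, the same bound holds with $|w|$ in place of $w^2$.

We turn to the heavy fields. Let $U=U_0+U_P=(V_0+V_P)/u^4$, and let $\nabla$ denote the gradient in $y$. The letter $C$ will stand for constants that depend only on $\lambda$. We assume that $\Delta$, defined in eq.~(\ref{Delta}), is small. In the variables (\ref{param}),
\beq
\frac{\cO}{M^d}=\epsilon^d\exp(k\cdot\sigma+im\cdot\xi+iw\vartheta).
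\eeq
For $|y|\leq1/D$ this has modulus at most $\epsilon^de^{d/D}$, and each $\nabla$ brings down a vector of length at most $\sqrt2\,d$. We therefore set
\beq
t=e^{2/D}\epsilon,\qquad\mbox{so that}\qquad t^D=e^2\epsilon^D,\quad49t\leq70\epsilon .
\eeq
For $l=0,1,2$, the $l$-th derivative of $\cO/M^d$ in $y$ then has norm at most $CD^lt^d$. Eqs.~(\ref{neutral}) and (\ref{sum}) justify differentiating $U_P$ term by term, and eq.~(\ref{neutral}) gives
\beq\label{pert}
|\nabla U_P|,\ \|\nabla^2U_P\|\leq CD^2N^3\epsilon^2\leq C\Delta/N^4 .
\eeq

Each term of $U_0$ involves at most four links, and each link appears in at most seven terms. Hence $\|\nabla^2U_0(y)-\nabla^2U_0(0)\|\leq C|y|$ for $|y|\leq1$, with no factor of $N$. We also have $\nabla^2U_0(0)\geq2\gamma$ and $\nabla U_0(0)=0$. It follows that there is a constant $c>0$, depending only on $\lambda$, such that for small $\Delta$
\beq
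\nabla^2U\geq\gamma\qquad\mbox{for all $\vartheta$ and all }|y|\leq c/N^2 .
\eeq
At each $\vartheta$ the potential has a unique minimum $y(\vartheta)$ on this ball. It satisfies
\beq\label{ybound}
|y(\vartheta)|\leq2|\nabla U_P(0,\vartheta)|/\gamma\leq C\Delta/N^2 ,
\eeq
so for small $\Delta$ it lies in the interior and depends smoothly on $\vartheta$. The valley of vacua thus survives along its entire length.

Let $U_{\rm eff}(\vartheta)=U(y(\vartheta),\vartheta)$. Since $\nabla U=0$ in the valley and $U_0$ is independent of $\vartheta$,
\beq\label{env}
U_{\rm eff}'=\partial_\vartheta U_P,\qquad
U_{\rm eff}''=\partial_\vartheta^2U_P-J^T(\nabla^2U)^{-1}J,\qquad J=\nabla\partial_\vartheta U_P .
\eeq
At $y=0$, the operators $\cW$ and $\cW^*$ contribute the derivatives of $2|\kappa|\epsilon^{D-4}\cos(\vartheta+\theta_P)$. There are three corrections, which we measure in units of $\epsilon^{D-4}$.
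\begin{itemize}
\item Evaluating $\cW$ at $y(\vartheta)$ changes its contribution by at most $C\sqrt D\,|y|\leq C\Delta$.
\item All the other operators together contribute at most $C\Delta$ to $\partial_\vartheta U_P$ and to $\partial^2_\vartheta U_P$, by eq.~(\ref{sum}).
\item Eq.~(\ref{sum}) also gives $|J|\leq CD\epsilon^{D-4}$. The term quadratic in $J$ therefore contributes at most $CD^2N^2\epsilon^{D-4}$. This is at most $C\Delta$ because $D\geq6$.
\end{itemize}
Thus $|E'|,|E''|\leq C\Delta$. Integrating $E'$ over an interval of length at most $2\pi$ bounds $E$, up to the additive constant. Multiplying by $u^4=M^4\epsilon^4$, we obtain eqs.~(\ref{main}) and (\ref{Delta}), which is {\em (iii)}. No assumption was made about the phases of the $\kappa_\cO$.

Planck-suppressed operators with two derivatives do not alter the picture. A monomial with $d\geq4$ fields admits at most $d^2$ placements of the derivatives. By the count above, the relative change in the field space metric, and hence in $f$, is at most $C\epsilon^{-2}\sum_{d\geq4}d^2(10\sqrt Nt)^d\leq CN^2\epsilon^2$.

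The bound (\ref{Delta}) is a classical one. The selection rule (\ref{select}) follows from gauge invariance alone, and holds at every order of perturbation theory. Any diagram that contributes to the potential of $\chi$ must contain a winding vertex, with the corresponding power of $1/M$. Loops will correct the coefficients, and we have not tried to bound these corrections uniformly in $N$.

\subsection{A Theory of Slowly Rolling Quintessence}

Let us lower the cutoff to the species scale, $M=M_P/\sqrt N$, and choose
\beq
\epsilon=\eta\,N^{-4}\,9^{-n/D},
\eeq
with $\eta$ a small constant. Then $\Delta\leq2\eta^2$ for all $n$ and $D$, and eq.~(\ref{f}) gives
\beq\label{trans}
\frac{f}{M_P}\;\geq\;\sqrt{12}\,\eta\,N^{-9/2}\,3^{\,n(1-2/D)} .
\eeq
At any fixed $D$ the number of links is linear in $n$, so $f/M_P$ grows exponentially. Take $|\kappa|\sim1$ and, as usual, adjust the cosmological constant so that $V$ vanishes at its minimum. Away from the minimum, eq.~(\ref{main}) then gives $M_P|V'|/V=O(M_P/f)$ and $M_P^2|V''|/V=O(M_P^2/f^2)$. The slow-roll conditions hold at generic points of the circle. The obstruction of \cite{HL} is therefore not a general consequence of Planck-suppressed operators.

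For an illustration with realistic scales, take
\beq
D=10,\qquad n=29,\qquad M=10^{16}\ {\rm GeV},\qquad\epsilon=8\times10^{-12},\qquad|\kappa|=1 .
\eeq
Then $N=41350$, and $M$ lies just below $M_P/\sqrt N$. We find
\beq
v\approx1.1\times10^5\ {\rm GeV},\qquad f\approx2\times10^{19}\ {\rm GeV},\qquad 2M^4\epsilon^D\approx2\times10^{-47}\ {\rm GeV}^4 .
\eeq
The height is that of the observed dark energy, and $f$ is some fifty times the maximum allowed on the ring. The mass is $m_\chi\approx2\times10^{-43}$ GeV, about $0.15\,H_0$, so the field is still held by Hubble friction today.

These numbers are an estimate and not an instance of eq.~(\ref{Delta}), because they do not meet the conservative condition $N^8\epsilon^2\ll1$ that we used to control the heavy fields. Eq.~(\ref{sum}) does apply, with $t=\epsilon$. On the circle $y=0$ it shows that all other operators together contribute less than $10^{-11}$ of the peak slope and curvature due to $\cW$.

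It is instructive to compare with the weak gravity conjecture for axions \cite{wgc}. This asks for some term $e^{-S}\cos(w\chi/f)$ with $Sf/w\lesssim M_P$. A ring of the last tube supplies one, since it has $f/w\leq v/2$ and $S=6D\ln(1/\epsilon)$. Its effect on the potential is negligible. The model thus realizes the loophole described in \cite{loophole}, with the required hierarchy of actions enforced by gauge invariance. It would conflict with stronger versions of the conjecture that constrain the dominant term.

\subsection{Effect of Changing the Lattice}

The telescope spends of order $D^2$ links on each factor of three in $f$. We now check that no other graph can do much better. The argument is a discrete form of the covering method of systolic geometry \cite{gromov,BBB}, with a known clustering lemma supplying the cover.

Consider any moose with $N$ links and common VEV $v/\sqrt2$ whose renormalizable interactions have exactly one accidental $U(1)$. This means that the loops of length at most four span a hyperplane in the real span of the cycles. Choose a spanning set $\cal P$ of at most $N$ such loops. Let $w$ be the linear map from the cycles onto $\mathbb Z$ that vanishes on $\cal P$, which is unique up to sign. Let $D$ be the least length of a loop with $w\neq0$. As in eq.~(\ref{fdef}), we have $f\leq v|z|$ for any vector $z$ with $z\cdot m=w(m)$ on all cycles.

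We use the following random partition \cite{MPX}. Each site $s$ draws an independent exponential variable $\delta_s$ of rate $\beta$. Each site $s'$ then joins the cluster of the $s$ that maximizes $\delta_s-{\rm dist}(s,s')$. A cluster contains the shortest paths from its center to its members, and so has a spanning tree of depth at most $\max_s\delta_s$. Lemma 2.2 of \cite{MPVX} states that a ball of radius $r$ meets $l$ or more clusters with probability at most $(1-e^{-2r\beta})^{l-1}$.

Set $R=(D-3)/4$ and $\beta=\ln(3N)/R$. There are at most $N$ sites, so $\max_s\delta_s>R$ with probability at most $1/3$. Each loop of $\cal P$ lies in a ball of radius two, and so meets three or more clusters with probability at most $16\beta^2$. By Markov's inequality, the number $K$ of loops of $\cal P$ that do so exceeds $32\beta^2N$ with probability at most $1/2$. There is therefore a partition with depths at most $R$ and
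\beq\label{K}
K\leq\frac{512\,N\ln^2(3N)}{(D-3)^2}.
\eeq

Extend the cluster trees to a spanning tree of the moose. Let $z$ vanish on this tree, and on any other link let it equal the winding of the loop which that link closes. Then $z\cdot m=w(m)$, and the entries of $z$ are integers with no common factor. A link inside a cluster closes a loop of length at most $2R+1<D$, so $z$ vanishes on it. Two links running from one cluster to the same second cluster lie on a closed path of length at most $4R+2<D$ that otherwise follows the two trees, so $z$ takes the same value on both.

Consider the vector space of all link functions that vanish on the tree and inside clusters, and take one value for each adjacent pair of clusters. Use the values on pairs not joined by the tree as coordinates. In this space, the equations $z\cdot p=0$ for $p\in\cal P$ fix $z$ up to scale, since a function that vanishes on the tree is determined by its sums around cycles. A loop meeting at most two clusters gives a trivial equation. Each of the other $K$ loops gives an equation with at most four nonzero coefficients, all equal to $\pm1$.

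Choose a maximal independent set of these equations. By Cramer's rule, the signed maximal minors of its matrix form a nonzero integer solution, which must be an integer multiple of $z$. Each row has length at most two, so Hadamard's inequality bounds every minor by $2^K$. We conclude that
\beq\label{upper}
f\leq2^K\sqrt N\,v .
\eeq

For $N\geq D^2$, eqs.~(\ref{K}) and (\ref{upper}) give $\ln(f/v)=O(ND^{-2}\ln^2N)$. The telescope has $n+1\geq N/(15D^2)$, and so attains this exponent up to a factor of order $\ln^2N$.

If instead $D>3+23\sqrt N\ln(3N)$, the integer $K$ vanishes. Then $f\leq\sqrt Nv$, which is below $M_P$ whenever $v$ is below the species scale. The suspicion of Hill and Leibovich is thus correct for mooses in which $D$ is large compared with $\sqrt N\ln N$, as it is on a long ring. By eq.~(\ref{trans}), it fails once $N$ exceeds a constant multiple of $D^2\ln D$.

\section{Application to the Axion}

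On the ring, a larger axion decay constant requires a larger VEV. This in turn requires more links and more heavy quarks, fourteen of each at $f=10^{12}$ GeV \cite{HL}. The network of \cite{big} reaches the same $f$ with ten new quarks. It is known that a clockwork axion benefits from a low symmetry breaking scale, but is sensitive to operators of large Peccei--Quinn charge \cite{higaki,CFI}. On the telescope, eq.~(\ref{select}) postpones all such operators to dimension $2D$.

We couple to QCD in the manner of \cite{KSVZ}, using only the core. For each core link $\Phi_a$, introduce a Dirac color triplet $Q_a$ and three Dirac color singlets $L_a^i$. All are weak singlets of hypercharge $-1/3$. The components $Q_{La}$ and $L^i_{Ra}$ carry the same moose charges as $\Phi_a$, and the other components carry none. Their masses come from
\beq
{\cal L}_Y=-\sum_{a=1}^D\Phi_a\Big(y_Q\,\overline Q_{La}Q_{Ra}+y_L\sum_{i=1}^3\overline L^{\,i}_{Ra}L^i_{La}\Big)+{\rm h.c.}
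\eeq
Under the abelian groups, the three colors of $Q_{La}$ pair with the three $L^i_{Ra}$, and likewise $Q_{Ra}$ with $L^i_{La}$. All purely abelian and mixed gravitational anomalies therefore cancel. The new fermions are vector-like under the Standard Model. The remaining anomalies, of type $U(1)\times SU(3)^2$, are proportional to the gauge charges of $\cW$, which vanish.

Let $Q_{La}$ and $L^i_{Ra}$ transform like $\Phi_a$ under eq.~(\ref{shift}). Given any gauge invariant operator, replace these fermions by $\Phi_a$, and delete the derivatives and all fields that are neutral under the moose. The result is an invariant scalar monomial with the same winding and no greater dimension. The selection rule (\ref{select}) therefore continues to hold with the fermions present.

The determinant of the heavy quark mass matrix is proportional to $\cW$. Integrating out the quarks gives, up to a sign convention,
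\beq
\frac{\alpha_s}{8\pi}\,\frac{\chi}{f}\,G^A_{\mu\nu}\widetilde G^{A\mu\nu}.
\eeq
Thus $\chi$ is an axion with the decay constant (\ref{f}) and one QCD vacuum per period. Balancing the slope of the Planck-induced potential against the curvature of the QCD potential, we estimate
\beq\label{theta}
|\bar\theta|\lesssim\frac{2M^4\epsilon^D}{\chi_{\rm top}},\qquad\chi_{\rm top}\approx3\times10^{-5}\ {\rm GeV}^4 ,
\eeq
where $\chi_{\rm top}$ is the topological susceptibility \cite{chi}. The decay constant does not appear. It can be raised by adding tubes, at fixed $v$ and with the same quarks, for as long as the bracket in eq.~(\ref{sum}) remains small.

For example, $D=8$, $M=10^{16}$ GeV and $\epsilon=10^{-11}$ give $|\bar\theta|\lesssim10^{-19}$, with eight heavy quarks near $100$ TeV. The choice $n=13$ yields $f\approx6\times10^{11}$ GeV, and $n=22$ yields $f\approx10^{16}$ GeV. In both cases the bracket in eq.~(\ref{sum}) is below $10^{-11}$. These are estimates in the same sense as the quintessence example. The lightest $L$ is stable and fractionally charged, so this simple version needs a reheating temperature well below its mass.

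\section{Conclusions}

Gauge symmetry in four dimensions can give a PNGB both a very small potential and a trans-Planckian period, with all Planck-suppressed operators present. Unit charges and a single VEV suffice. The telescope retains the selection rule of a ring of $D$ links for the first harmonic, and delays all higher harmonics to dimension $2D$. Its decay constant is of order $3^nv$, where the ring gives $v/\sqrt D$. We have shown that the classical potential remains a single cosine along the whole valley, and that the cost of $N\sim D^2\ln(f/v)$ links is minimal up to logarithms.

Some problems remain. The realistic examples contain tens of thousands of fields. The hierarchy $v\ll M$ is an input, as in other axion models with elementary scalars, and we have not addressed the cosmological constant. Our treatment of quantum gravity is that of effective field theory, and we have no embedding in string theory.

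The last point may be the most interesting one. If quantum gravity does forbid trans-Planckian decay constants, the reason must go beyond the absence of global symmetries and the species bound, since the models given here respect both.

\begin{thebibliography}{99}

\bibitem{freese} K.~Freese, J.~A.~Frieman and A.~V.~Olinto, Phys.\ Rev.\ Lett.\ {\bf 65} (1990) 3233.

\bibitem{frieman} J.~A.~Frieman, C.~T.~Hill, A.~Stebbins and I.~Waga, Phys.\ Rev.\ Lett.\ {\bf 75} (1995) 2077.

\bibitem{quality} S.~M.~Barr and D.~Seckel, Phys.\ Rev.\ D {\bf 46} (1992) 539; M.~Kamionkowski and J.~March-Russell, Phys.\ Lett.\ B {\bf 282} (1992) 137; R.~Holman {\it et al.}, Phys.\ Lett.\ B {\bf 282} (1992) 132.

\bibitem{HL} C.~T.~Hill and A.~K.~Leibovich, ``Natural theories of ultra-low mass PNGB's: axions and quintessence,'' hep-ph/0205237.

\bibitem{pseudo} N.~Arkani-Hamed, H.-C.~Cheng, P.~Creminelli and L.~Randall, ``Pseudonatural inflation,'' hep-th/0302034.

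\bibitem{BDP} Q.~Bonnefoy, E.~Dudas and S.~Pokorski, ``Axions in a highly protected gauge symmetry model,'' arXiv:1804.01112.

\bibitem{big} H.~Banks, M.~Kongsore and N.~Weiner, ``Big axions,'' arXiv:2606.05276.

\bibitem{furuuchi} K.~Furuuchi, S.~S.~Naik and N.~J.~Jobu, ``Large field excursions from dimensional (de)construction,'' arXiv:2001.06518; see also ``Extra-natural inflation (de)constructed,'' arXiv:2004.13755.

\bibitem{dvali} G.~Dvali, arXiv:0706.2050.

\bibitem{clock} J.~E.~Kim, H.~P.~Nilles and M.~Peloso, hep-ph/0409138; K.~Choi, H.~Kim and S.~Yun, arXiv:1404.6209; K.~Choi and S.~H.~Im, arXiv:1511.00132; D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827.

\bibitem{saraswat} P.~Saraswat, ``The weak gravity conjecture and effective field theory,'' arXiv:1608.06951; see also A.~de la Fuente, P.~Saraswat and R.~Sundrum, arXiv:1412.3457.

\bibitem{CFI} R.~Coy, M.~Frigerio and M.~Ibe, ``Dynamical clockwork axions,'' arXiv:1706.04529.

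\bibitem{DN} L.~Darm\'e and E.~Nardi, ``Exact accidental $U(1)$ symmetries for the axion,'' arXiv:2102.05055.

\bibitem{topology} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, hep-th/0109082; T.~Gregoire and J.~G.~Wacker, ``Mooses, topology and Higgs,'' hep-ph/0206023.

\bibitem{BBB} I.~Babenko, F.~Balacheff and G.~Bulteau, ``Systolic geometry and simplicial complexity for groups,'' arXiv:1501.01173.

\bibitem{BD} J.~F.~Brock and N.~M.~Dunfield, ``Norms on the cohomology of hyperbolic 3-manifolds,'' Invent.\ Math.\ {\bf 210} (2017) 531.

\bibitem{wgc} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, hep-th/0601001.

\bibitem{loophole} T.~Rudelius, arXiv:1503.00795; J.~Brown, W.~Cottrell, G.~Shiu and P.~Soler, arXiv:1503.04783.

\bibitem{gromov} M.~Gromov, ``Filling Riemannian manifolds,'' J.\ Diff.\ Geom.\ {\bf 18} (1983) 1.

\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu, ``Parallel graph decompositions using random shifts,'' arXiv:1307.3692.

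\bibitem{MPVX} G.~L.~Miller, R.~Peng, A.~Vladu and S.~C.~Xu, ``Improved parallel algorithms for spanners and hopsets,'' arXiv:1309.3545.

\bibitem{higaki} T.~Higaki, K.~S.~Jeong, N.~Kitajima and F.~Takahashi, arXiv:1603.02090.

\bibitem{KSVZ} J.~E.~Kim, Phys.\ Rev.\ Lett.\ {\bf 43} (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 166} (1980) 493.

\bibitem{chi} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, ``The QCD axion, precisely,'' arXiv:1511.02867.

\end{thebibliography}

\end{document}
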